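\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb CP}
\newcommand{\SU}{{\rm SU}(2)}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\sltwo}{\mathfrak{sl}(2,\C)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Equivariant CR minimal $3$-spheres in $\CP^n$]
{A short proof of the classification of equivariant CR minimal $3$-spheres in $\CP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Yin and Li classified the equivariant CR minimal immersions from $S^3$
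into $\CP^n$ by means of moving frames and the curvature of left-invariant
metrics. We prove their theorem by linear algebra at a single point. The
immersion is the orbit of a vector $v$ in a representation of $\SU$, and one
commutator identity shows that either $v$ is a sum of two highest weight
vectors or the representation is the adjoint one. A single mean curvature
computation then settles both cases.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Let $\CP^n$ carry the Fubini--Study metric of holomorphic sectional curvature
$4$, and let $J$ be its complex structure. The minimal $2$-spheres of constant
curvature in $\CP^n$ were determined by Bando and Ohnita \cite{BO} and by
Bolton, Jensen, Rigoli and Woodward \cite{BJRW}. In dimension three, Li
\cite{Li} found all equivariant CR minimal immersions of a round $S^3$, and Li
and Huang \cite{LH} showed that equivariance is automatic in that setting. Hu,
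Yin and Li \cite{HYL} then removed the curvature hypothesis from Li's theorem.
The purpose of this note is to give a short proof of their result.

We use the terminology of \cite{HYL}. A map $\varphi:S^3=\SU\to\CP^n$ is
\emph{equivariant} if $\varphi(g)=[\rho(g)v]$ for a unitary representation
$\rho$ of $\SU$ on $\C^{n+1}$ and a unit vector $v$. (The holomorphic isometry
allowed in \cite[Sect.~3]{HYL} is absorbed by conjugating $\rho$.) It is
\emph{linearly full} if its image lies in no proper projective subspace. An
immersion of $S^3$ is \emph{CR} if each tangent space is the orthogonal sum of
a $J$-invariant plane and a line which $J$ maps into the normal space. As in
\cite[Sect.~3.1]{HYL}, totally real immersions are not counted as CR.

\begin{theorem}[Hu--Yin--Li \cite{HYL}]\label{thm:1.1}
Let $\varphi:S^3\to\CP^n$, $n\ge2$, be a linearly full equivariant CR minimal
immersion, and let $ds^2$ be its induced metric. After composing $\varphi$ with
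an inner automorphism of $\SU$ and a holomorphic isometry of $\CP^n$, one of
the following holds.
\begin{enumerate}
\item[(1)] $n=2$, $ds^2$ is not a Berger metric, and
$$
\varphi(z,w)=\big[\cos\tfrac\pi8\,(z^2,\sqrt2zw,w^2)
+i\sin\tfrac\pi8\,(\bar w^2,-\sqrt2\bar z\bar w,\bar z^2)\big].
$$
\item[(2)] $n=k+\ell+1$ with integers $k>\ell\ge0$, $ds^2$ is a Berger metric,
and
$$
\varphi(z,w)=\Big[\cos t\sum_{\alpha=0}^k\sqrt{\tbinom k\alpha}\,
z^{k-\alpha}w^\alpha\eps_\alpha
+i\sin t\sum_{\alpha=0}^\ell\sqrt{\tbinom\ell\alpha}\,
z^{\ell-\alpha}w^\alpha\eps'_\alpha\Big].
$$
Here $\eps_0,\dots,\eps_k,\eps'_0,\dots,\eps'_\ell$ is the standard basis of
$\C^{k+1}\oplus\C^{\ell+1}$, and $t\in(0,\pi/2)$ is given by
\begin{equation}\label{eqn:1.1}
\tan^2t=\frac{2k}{3(k-\ell)+\sqrt{(k+\ell)^2+8(k-\ell)^2}}.
\end{equation}
If moreover $\tan^2t=k/(2k-\ell+4)$, then $m=(k-\ell)/2$ is an integer,
$m\ge2$, and $ds^2$ has constant sectional curvature $1/(m^2-1)$.
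\end{enumerate}
Conversely, all these maps are linearly full equivariant CR minimal immersions.
\end{theorem}

The proof in \cite{HYL} expresses the curvature of a left-invariant metric
through structure constants, and compares it, case by case, with the
Gauss--Codazzi equations of a moving frame. The resulting frame equations are
then integrated. None of these steps is needed here. We use only the
elementary representation theory of $\SU$ and the fact that the Hopf map is a
Riemannian submersion.

Several ingredients are borrowed. Representations of $\SU$ were applied to
minimal $3$-spheres by Mashimo \cite{Ma}, and to totally real $3$-spheres in
$\CP^n$ by Fei, Peng and Xu \cite{FPX}. Reading the CR condition on an orbit as
a linear equation for $v$ goes back to \'E.~Cartan; see Bor and Jacobowitz
\cite[Sect.~3]{BJ}. The examples, and the splitting of $v$ into two highest
weight vectors in the Berger case, come from \cite{Li} and
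\cite[Sects.~5 and 6]{HYL}. What this note adds is the argument for Theorem
\ref{thm:4.1}, which replaces the curvature analysis, and a common treatment of
the two families of examples. No result of the papers just mentioned is used in
the proof.

Sect.~\ref{sect:2} fixes notation, and Sect.~\ref{sect:3} turns the hypotheses
into conditions on $v$. The main dichotomy is proved in Sect.~\ref{sect:4}.
Existence is treated in Sect.~\ref{sect:5} and uniqueness in
Sect.~\ref{sect:6}.

\section{The Lie group $S^3$ and its representations}\label{sect:2}

We identify $(z,w)\in S^3$ with
$g=\left(\begin{smallmatrix}z&-\bar w\\ w&\bar z\end{smallmatrix}\right)\in\SU$.
The complexification $\sltwo$ of $\su$ has the basis
$$
H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
F=\begin{pmatrix}0&0\\1&0\end{pmatrix},
$$
with $[H,E]=2E$, $[H,F]=-2F$ and $[E,F]=H$. The elements of $\su$ are
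$isH+\zeta F-\bar\zeta E$ with $s\in\R$, $\zeta\in\C$. The round metric
$ds_0^2$ of curvature $1$ gives such an element the squared length
$s^2+|\zeta|^2$. A left-invariant metric is a \emph{Berger metric} if at least
two of its three eigenvalues with respect to $ds_0^2$ coincide; this agrees
with \cite[Definition~2.1]{HYL}.

Let $V$ be a finite-dimensional unitary representation of $\SU$, with Hermitian
product $\ip{\cdot}{\cdot}$ linear in the first argument. We write $gv$ and
$Xv$ for the actions of $\SU$ and $\sltwo$. Then $H^*=H$ and $E^*=F$, so
\begin{equation}\label{eqn:2.1}
|Fv|^2-|Ev|^2=\ip{Hv}{v}.
\end{equation}
The eigenvalues of $H$ are called \emph{weights}. The operator $E$ raises
weights by $2$, and $F$ lowers them by $2$.

The following facts are standard \cite[Ch.~II]{BtD}. The space $V$ is an
orthogonal sum of copies of the irreducible representations
$V_k={\rm Sym}^k\C^2$, $k\ge0$, and non-isomorphic irreducible subspaces are
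orthogonal. If $e_1,e_2$ is the standard basis of $\C^2$, then the vectors
$\eps_\alpha=\sqrt{\tbinom k\alpha}\,e_1^{k-\alpha}e_2^\alpha$,
$0\le\alpha\le k$, have weights $k-2\alpha$ and form an orthonormal basis of
$V_k$. If $f\in V$ is a unit vector with $Ef=0$ and $Hf=kf$, then $k$ is a
nonnegative integer and $f$ generates a copy of $V_k$ in which $f=\eps_0$.

Expanding $(ze_1+we_2)^k$ and $(-\bar we_1+\bar ze_2)^2$ gives
\begin{equation}\label{eqn:2.2}
g\eps_0=\sum_{\alpha=0}^k\sqrt{\tbinom k\alpha}\,z^{k-\alpha}w^\alpha\eps_\alpha
\ \text{ in }V_k,\qquad
g\eps_2=(\bar w^2,-\sqrt2\bar z\bar w,\bar z^2)\ \text{ in }V_2.
\end{equation}
In $V_2$ we also have $E\eps_1=\sqrt2\,\eps_0$ and
$E\eps_2=F\eps_0=\sqrt2\,\eps_1$.

\section{Equivariant CR immersions}\label{sect:3}

Let $v\in V=\C^{n+1}$ be a unit vector and put $\varphi_v(g)=[gv]$. This map is
linearly full exactly when no proper invariant subspace contains $v$. For
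$a\in\SU$ and $|\lambda|=1$ we have
$\varphi_{\lambda av}(g)=a\varphi_v(a^{-1}ga)$, so in Theorem \ref{thm:1.1} we
are free to replace $v$ by $\lambda av$.

Since $\SU$ acts by holomorphic isometries, the induced metric is
left-invariant, and it suffices to test the immersion, CR and minimality
conditions at the identity. We identify $T_{[v]}\CP^n$ with the Hermitian
complement $v^\perp$, on which the metric is ${\rm Re}\ip{\cdot}{\cdot}$ and $J$
is multiplication by $i$. For $X\in\sltwo$ define the operator
$$
X'=X-\ip{Xv}{v}\,{\rm Id},\qquad\text{and let}\qquad T=\{X'v: X\in\su\}.
$$
For $X,Y\in\su$ the operators $X',Y'$ are skew-Hermitian and $[X',Y']=[X,Y]$.
This gives the usual moment map identity
\begin{equation}\label{eqn:3.1}
\ip{[X,Y]v}{v}=2i\,{\rm Im}\ip{X'v}{Y'v}.
\end{equation}

\begin{lemma}\label{lem:3.1}
We have $d\varphi_v(X)=X'v$ for $X\in\su$. If $\varphi_v$ is an immersion and
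$X_1,X_2,X_3$ is a $ds^2$-orthonormal basis of $\su$, then $\varphi_v$ is
minimal if and only if $\sum_j(X_j')^2v\in\C v+T$.
\end{lemma}

\begin{proof}
Since $X'$ is skew-Hermitian and $\ip{X'v}{v}=0$, the curve $\exp(sX')v$ in
$S^{2n+1}$ is a horizontal lift of $\varphi_v(\exp sX)$. The Hopf map is a
Riemannian submersion, so at $s=0$ the latter curve has velocity $X'v$, and its
covariant acceleration is the projection of $(X')^2v$ to $v^\perp$. The normal
part of this acceleration is $B(X,X)$, where $B$ is the second fundamental
form. Now sum over $X=X_1,X_2,X_3$.
\end{proof}

By definition, an immersion $\varphi_v$ is CR if and only if $\su$ has a
$ds^2$-orthonormal basis $X_1,X_2,X_3$ such that $iX_1'v$ is normal to $T$ and
$X_3'v=iX_2'v$. We call such a basis \emph{adapted}, and put $Z=X_2+iX_3$. Then
$Z'v=0$. Together with \eqref{eqn:3.1} this gives
\begin{equation}\label{eqn:3.2}
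Zv\in\C v,\qquad \ip{[X_2,X_3]v}{v}=-2i.
\end{equation}
Moreover $(X_2')^2+(X_3')^2=(X_2'-iX_3')Z'-i[X_2,X_3]$. Hence, by Lemma
\ref{lem:3.1},
\begin{equation}\label{eqn:3.3}
\varphi_v\text{ is minimal}\iff (X_1')^2v-i[X_2,X_3]v\in\C v+T.
\end{equation}

\begin{lemma}\label{lem:3.2}
Let $\varphi_v$ be a CR immersion. After replacing $v$ by $av$ for some
$a\in\SU$, there is an adapted basis with $X_1\in\R\,iH$, and
\begin{equation}\label{eqn:3.4}
\ip{Ev}{v}=\ip{Fv}{v}=0,\qquad \mu:=\ip{Hv}{v}>0,\qquad Hv\notin\C v.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $v$ by $av$ conjugates an adapted basis by $a$, so we may make $X_1$
diagonal. Then $Hv\notin\C v$, because $X_1'v\ne0$. As $iX_1'v$ is normal,
\eqref{eqn:3.1} gives $\ip{[H,Y]v}{v}=0$ for all $Y\in\su$, hence for all
$Y\in\sltwo$. Taking $Y=E,F$ we get $\ip{Ev}{v}=\ip{Fv}{v}=0$. Now
\eqref{eqn:3.2} forces $\mu\neq0$. If $\mu<0$, apply the element
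$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, which conjugates
$H,E,F$ to $-H,-F,-E$.
\end{proof}

\section{Equivariant CR minimal immersions}\label{sect:4}

The next theorem is the main step. It concerns the subspace
$$
U=\C v+\sltwo v=\spn_\C\{v,Hv,Ev,Fv\}.
$$

\begin{theorem}\label{thm:4.1}
Let $\varphi_v$ be a linearly full CR minimal immersion into $\CP^n$, $n\ge2$,
normalized as in Lemma \ref{lem:3.2}. Then $H^2v\in U$, and either $Ev=0$ or
$V\cong V_2$.
\end{theorem}

\begin{proof}
Since $X_1$ is a nonzero multiple of $H$, \eqref{eqn:3.3} gives $H^2v\in U$.
Write $Z=pE+qH+rF\neq0$. By \eqref{eqn:3.2} and \eqref{eqn:3.4} we have
$Zv=q\mu v$. Since $ZXv=XZv+[Z,X]v$ for all $X\in\sltwo$, it follows that
$ZU\subset U$. We distinguish two cases.

(a) $pr\ne0$. Put $Y=[H,Z]=2pE-2rF$. Then $H,Z,Y$ is a basis of $\sltwo$, so
$U=\spn\{v,Hv,Yv\}$. From $[H^2,Z]=HY+YH=2HY-[H,Y]$ we obtain
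$$
2HYv=H^2Zv-ZH^2v+[H,Y]v.
$$
Each term on the right lies in $U$. Thus $U$ is invariant under $H$ as well as
under $Z$, and therefore under $\sltwo$. By fullness $V=U$, so $\dim V=3$. The
action is nontrivial, so $V$ is $V_2$ or $V_1\oplus V_0$. In the second case
let $\alpha\eps_0+\beta\eps_1$ be the $V_1$-component of $v$. Then
\eqref{eqn:3.4} says that $\beta\bar\alpha=0$ and $|\alpha|>|\beta|$. Hence
$\beta=0$ and $Ev=0$.

(b) $pr=0$. Write $v=\sum v_j$ with $Hv_j=jv_j$. At least two of the $v_j$ are
nonzero by \eqref{eqn:3.4}, so the mean $\mu=\sum j|v_j|^2$ lies strictly
between the least and the greatest weight occurring in $v$. Let $j$ be the
least of these weights if $r=0$, and the greatest otherwise. The component of
weight $j$ in $Zv=q\mu v$ reads $qjv_j=q\mu v_j$, so $q=0$. Thus $Zv=0$, and
$Z$ is a nonzero multiple of $E$ or of $F$. But $Fv\ne0$ by \eqref{eqn:2.1},
since $\mu>0$. Hence $Ev=0$.
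\end{proof}

\section{Existence of equivariant CR minimal immersions}\label{sect:5}

We consider two families of vectors $v=\cos t\,f+i\sin t\,h$, in which $f$ and
$h$ are unit vectors of weights $k>\ell$:
\begin{enumerate}
\item[(I)] $V=V_2$, $f=\eps_0$, $h=\eps_2$, $(k,\ell)=(2,-2)$ and $0<t<\pi/4$;
\item[(II)] $V=V_k\oplus V_\ell$ with $k>\ell\ge0$, $f=\eps_0\in V_k$,
$h=\eps_0'\in V_\ell$ and $0<t<\pi/2$.
\end{enumerate}
Here $\eps'_\alpha$ denotes the basis of $V_\ell$. For both families put
$$
m=\tfrac12(k-\ell),\qquad \mu=\ip{Hv}{v}=k\cos^2t+\ell\sin^2t>0,\qquad
\sigma=m\sin2t>0.
$$

\begin{proposition}\label{prop:5.1}
For $v$ in either family, $\varphi_v$ is a linearly full CR immersion. The
eigenvalues of $ds^2$ with respect to $ds_0^2$ are $\sigma^2$ and
$(|Fv|\pm|Ev|)^2$. The immersion is minimal if and only if
\begin{equation}\label{eqn:5.1}
\mu\cos2t=m\sin^22t.
\end{equation}
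\end{proposition}

\begin{proof}
An invariant subspace containing $v$ contains its weight components $f$ and
$h$, and so equals $V$. This proves fullness.

The operator $H'=H-\mu$ has eigenvalues $2m\sin^2t$ on $f$ and $-2m\cos^2t$ on
$h$. Hence $u:=H'v$ satisfies
\begin{equation}\label{eqn:5.2}
|u|=\sigma,\qquad (H')^2v=\sigma^2v-2m\cos2t\;u.
\end{equation}
The vectors $Ev$ and $Fv$ lie in one complex line $L$ orthogonal to $f$ and
$h$. In (I) take $L=\C\eps_1$. In (II) we have $Ev=0$, and $L=\C Fv$ is
orthogonal to $\ker E$, which contains $f$ and $h$. By Lemma \ref{lem:3.1},
$$
d\varphi_v(isH+\zeta F-\bar\zeta E)=isu+(\zeta Fv-\bar\zeta Ev).
$$
The real-linear map $\zeta\mapsto\zeta Fv-\bar\zeta Ev$ from $\C$ to $L$ has
singular values $|Fv|\pm|Ev|$, which are positive by \eqref{eqn:2.1}. So
$\varphi_v$ is an immersion with the stated metric, and $T=\R\,iu\oplus L$.
Since $u$ is normal to $T$, the immersion is CR.

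Choose an adapted basis with $X_1=iH/\sigma$ and $X_2,X_3\in\spn\{E,F\}$. Then
$[X_2,X_3]$ is a multiple of $H$, and \eqref{eqn:3.2} shows that it equals
$-2iH/\mu$. Using \eqref{eqn:5.2} we get
$$
(X_1')^2v-i[X_2,X_3]v=-\frac{(H')^2v}{\sigma^2}-\frac{2Hv}{\mu}
=-3v+2\Big(\frac{m\cos2t}{\sigma^2}-\frac1\mu\Big)u.
$$
By \eqref{eqn:3.3}, $\varphi_v$ is minimal exactly when the real coefficient of
the normal vector $u$ vanishes. This is \eqref{eqn:5.1}.
\end{proof}

\begin{corollary}\label{cor:5.1}
In family {\rm(I)}, $\varphi_v$ is minimal if and only if $t=\pi/8$, and then
$ds^2$ is not a Berger metric. In family {\rm(II)}, $ds^2$ is a Berger metric
with eigenvalues $\sigma^2,\mu,\mu$, and $\varphi_v$ is minimal if and only if
\eqref{eqn:1.1} holds.
\end{corollary}

\begin{proof}
In (I) we have $m=2$ and $\mu=2\cos2t$, so \eqref{eqn:5.1} reads
$\cos^22t=\sin^22t$, that is, $t=\pi/8$. Since $|Fv|=\sqrt2\cos t$ and
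$|Ev|=\sqrt2\sin t$, the eigenvalues of $ds^2$ are then the distinct numbers
$2$ and $2\pm\sqrt2$.

In (II) we have $Ev=0$ and $|Fv|^2=\mu$, which gives the eigenvalues. With
$x=\tan^2t$, equation \eqref{eqn:5.1} becomes $(k+\ell x)(1-x)=2(k-\ell)x$, or
$$
\ell x^2+3(k-\ell)x-k=0.
$$
Its only positive root is
$2k/\big(3(k-\ell)+\sqrt{9(k-\ell)^2+4k\ell}\big)$, which is the right side of
\eqref{eqn:1.1}.
\end{proof}

\begin{remark}\label{rem:5.1}
The minimal example in (I) is not even isometric to a Berger sphere. By
Milnor's formula \cite[Sect.~4]{Mi}, a left-invariant metric with eigenvalues
$A,B,C$ has principal Ricci curvatures $2(A+B-C)(A-B+C)/(ABC)$ and the two
values obtained by cyclic permutation. Two of them agree for a Berger metric,
whereas here they are $-2$ and $2\pm2\sqrt2$.
\end{remark}

\section{Uniqueness of equivariant CR minimal immersions}\label{sect:6}

\begin{theorem}\label{thm:6.1}
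Let $\varphi_v$ be a linearly full CR minimal immersion into $\CP^n$, $n\ge2$.
After replacing $v$ by some $\lambda av$ and choosing a suitable orthonormal
basis of $V$, the vector $v$ belongs to family {\rm(I)} or {\rm(II)}.
\end{theorem}

\begin{proof}
Normalize $v$ by Lemma \ref{lem:3.2} and apply Theorem \ref{thm:4.1}.

Suppose that $V=V_2$, and write $v=\alpha\eps_0+\beta\eps_1+\gamma\eps_2$. By
\eqref{eqn:3.4} we have $\beta\bar\alpha+\gamma\bar\beta=0$ and
$|\alpha|>|\gamma|$, so $\beta=0$. Also $\gamma\ne0$, since $Hv\notin\C v$. The
diagonal elements of $\SU$ multiply $\alpha$ and $\gamma$ by $e^{2i\theta}$ and
$e^{-2i\theta}$. Using one of them and a unit scalar, we can arrange that
$\alpha=\cos t$ and $\gamma=i\sin t$ with $0<t<\pi/4$. This is family (I).

Suppose that $Ev=0$. Then $H^2v\in U=\spn\{v,Hv,Fv\}$. The subspace $\ker E$ is
$H$-invariant, so it contains $v$, $Hv$ and $H^2v$, and it is orthogonal to
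$Fv$. Hence $H^2v\in\spn\{v,Hv\}$. Thus at most two weights occur in $v$, and
by \eqref{eqn:3.4} exactly two, say $k>\ell$. We can therefore write
$v=\cos t\,f+i\sin t\,h$ with $0<t<\pi/2$ and unit vectors $f,h\in\ker E$ of
weights $k,\ell$. By Sect.~\ref{sect:2}, $\ell\ge0$, and $f$ and $h$ generate
orthogonal copies of $V_k$ and $V_\ell$ in which $f=\eps_0$ and $h=\eps_0'$.
Fullness gives $V=V_k\oplus V_\ell$. This is family (II).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:1.1}.}
By \eqref{eqn:2.2}, the maps in (1) and (2) are the maps $\varphi_v$ for family
(I) with $t=\pi/8$ and for family (II) with $t$ given by \eqref{eqn:1.1}. The
classification and its converse therefore follow from Theorem \ref{thm:6.1},
Proposition \ref{prop:5.1} and Corollary \ref{cor:5.1}.

Finally, suppose that in case (2) we also have $\tan^2t=k/(2k-\ell+4)$.
Comparison with \eqref{eqn:1.1} gives
$\sqrt{(k+\ell)^2+8(k-\ell)^2}=k+\ell+8$, that is,
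$(k-\ell)^2=2(k+\ell)+8$. So $m=(k-\ell)/2$ is an integer, $m\ge2$, and
$$
k=m^2+m-2,\qquad \ell=m^2-m-2,\qquad \tan^2t=\frac{m-1}{m+1},\qquad
\cos2t=\frac1m.
$$
It follows that $\mu=\frac12(k+\ell)+m\cos2t=m^2-1=\sigma^2$. By Corollary
\ref{cor:5.1}, $ds^2=(m^2-1)\,ds_0^2$, which has constant sectional curvature
$1/(m^2-1)$. \qed

\begin{thebibliography}{99}

\bibitem{BO}
Bando, S., Ohnita, Y.: {\it Minimal $2$-spheres with constant curvature in
$P_n(\C)$}, J. Math. Soc. Japan {\bf 39}, 477--487 (1987).

\bibitem{BJRW}
Bolton, J., Jensen, G. R., Rigoli, M., Woodward, L. M.: {\it On conformal
minimal immersions of $S^2$ into $\CP^n$}, Math. Ann. {\bf 279}, 599--620
(1988).

\bibitem{BJ}
Bor, G., Jacobowitz, H.: {\it Left-invariant CR structures on $3$-dimensional
Lie groups}, arXiv:1909.08160 (2019).

\bibitem{BtD}
Br\"ocker, T., tom Dieck, T.: {\it Representations of compact Lie groups},
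Graduate Texts in Mathematics 98, Springer, New York, 1985.

\bibitem{FPX}
Fei, J., Peng, C.-K., Xu, X.-W.: {\it Equivariant totally real $3$-spheres in
the complex projective space $\CP^n$}, Differential Geom. Appl. {\bf 30},
262--273 (2012).

\bibitem{HYL}
Hu, Z., Yin, J., Li, Z.: {\it Equivariant CR minimal immersions from $S^3$ into
$\CP^n$}, arXiv:1702.00883 (2017).

\bibitem{Li}
Li, Z.-Q.: {\it Minimal $S^3$ with constant curvature in $\CP^n$}, J. London
Math. Soc. {\bf 68}, 223--240 (2003).

\bibitem{LH}
Li, Z.-Q., Huang, A.-M.: {\it Constant curved minimal CR $3$-spheres in
$\CP^n$}, J. Aust. Math. Soc. {\bf 79}, 1--10 (2005).

\bibitem{Ma}
Mashimo, K.: {\it Minimal immersions of $3$-dimensional sphere into spheres},
Osaka J. Math. {\bf 21}, 721--732 (1984).

\bibitem{Mi}
Milnor, J.: {\it Curvatures of left invariant metrics on Lie groups}, Adv.
Math. {\bf 21}, 293--329 (1976).

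\end{thebibliography}
\end{document}
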